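\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Homometric configurations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that as many as $\exp(n^{1-o(1)})$ pairwise non-congruent planar multisets of $n$ points can have the same multiset of distances. The exponent $1$ is optimal. The previous lower bound was of the form $\exp(n^{c/\log\log n})$, and on the line the answer is polynomial in $n$.

For multisets with at most $V$ distinct points we find the logarithm of the extremal number asymptotically, when $V$ is large and $n$ is large compared to $V$. In dimensions $d\geq 3$ repeated points are unnecessary: the extremal number for sets is $\exp(\Theta(n\log n))$.

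The planar examples are random weightings of the hexagonal lattice. The planar question for sets without repeated points is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1944, Patterson \cite{patterson} studied the extent to which a list of interatomic distances fails to determine an arrangement of atoms. Two configurations of $n$ points are called \emph{homometric} if their $\binom n2$ pairwise distances agree as multisets. Boutin and Kemper \cite{bk} showed that a generic configuration is congruent to everything it is homometric to. The extremal question asks how large the ambiguity can be in the worst case.

A \emph{configuration} in $\R^d$ is a finite multiset of points, that is, a finitely supported function $w\colon\R^d\to\Z_{\geq0}$. Its size is $|w|:=\sum_x w(x)$, and it is a set if $w\leq1$. For $r>0$ let
\[
  D_r(w):=\sum_{\{x,y\}\colon \|x-y\|^2=r} w(x)w(y).
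\]
Two configurations of the same size are homometric exactly when they have the same $D_r$ for all $r>0$, since the remaining pairs are at distance zero. We write $H_d^*(n)$ for the largest number of pairwise non-congruent, mutually homometric configurations of size $n$ in $\R^d$, and $H_d(n)$ for the same quantity restricted to sets. Thus $H_d(n)\leq H_d^*(n)$.

On the line, homometry is governed by the factorisation of polynomials, as described by Rosenblatt and Seymour \cite{rs}. Lemke, Skiena and Smith \cite{lss} proved that both $H_1(n)$ and $H_1^*(n)$ are bounded by a power of $n$. They also considered points on a circle and in higher dimensions. Since homometric subsets of a circle are homometric in the plane, their work gives the following bounds, which are the best known to us. We quote them for comparison only.

\begin{thm}[Lemke--Skiena--Smith \cite{lss}]\label{t:lss}
There is a constant $c>0$ such that, for every fixed $d\geq2$,
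\[
  \exp\bigl(n^{c/\log\log n}\bigr)\leq H_d(n)\leq \exp\bigl(O_d(n\log n)\bigr),
\]
the lower bound holding for infinitely many $n$.
\end{thm}

These bounds leave open the growth exponent of $\log H_d(n)$, and of $\log H_d^*(n)$: it could be anything between $0$ and $1$. This note determines the exponent for multisets in every dimension $d\geq2$, and for sets in every dimension $d\geq3$.

\subsection{Main results}
Our first theorem concerns the plane.

\begin{thm}\label{t:main}
For all sufficiently large $n$,
\[
  n\,e^{-0.36\sqrt{\log n}}\leq \log H_2^*(n)\leq 3n\log n+O(n).
\]
In particular, $H_2^*(n)=\exp(n^{1+o(1)})$. The lower bound is attained by configurations in which no point has multiplicity greater than $e^{0.36\sqrt{\log n}}$.
\end{thm}

Let $H_2^*(n,V)$ be defined like $H_2^*(n)$, using only configurations with at most $V$ distinct points. When the multiplicities are large, we obtain an asymptotic formula.

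\begin{thm}\label{t:support}
If $V\to\infty$ and $\log n/\log V\to\infty$, then
\[
  \log H_2^*(n,V)=(1+o(1))\,V\log n.
\]
\end{thm}

In this range there are $\exp((1+o(1))V\log n)$ ways to distribute a total weight $n$ over $V$ given points. So, in the worst case, the distances carry a vanishing proportion of the information needed to recover the weights.

From dimension three onwards, the upper bound in Theorem~\ref{t:lss} has the correct order in the exponent, even for sets.

\begin{thm}\label{t:space}
For every fixed $d\geq3$,
\[
  \Bigl(\frac d2-1-o(1)\Bigr)n\log n\leq \log H_d(n)\leq\log H_d^*(n)\leq (2d-1+o(1))\,n\log n.
\]
\end{thm}

One case remains. Our planar construction needs repeated points, and it does not improve the lower bound on $H_2(n)$ in Theorem~\ref{t:lss}.

\subsection{Discussion of techniques}
Earlier constructions are algebraic: they modify a factor of a generating polynomial, or its values at roots of unity. We instead fix a host set $P$ with few distances and count. The pigeonhole principle is used as in the classical treatment of equal sums of like powers, and the host comes from Erd\H{o}s' observation \cite{erdos} that $V$ lattice points in a disc determine only $O(V/\sqrt{\log V})$ distances.

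Suppose that $P$ has $V$ points and $R$ distances, and give each point a weight of size about $W$. There are about $W^V$ weightings. Each of the $R$ quadratic forms $D_r$ is concentrated in an interval of length roughly $W^2\sqrt V$. Hence a typical weighting is homometric to at least roughly
\[
  W^{V-2R}\,V^{-R/2}
\]
others. For the lattice, this is large as soon as $\log W$ exceeds a constant multiple of $\sqrt{\log V}$. The total weight is then $V^{1+o(1)}$, so allowing multiplicities costs almost nothing.

The same count shows where the method stops. If the weights are $0$ and $1$, then $2^V$ must be compared with $V^{R/2}$, and the latter is larger for a planar lattice. In three dimensions a lattice has polynomially fewer distances than points, so this difficulty disappears.

The upper bounds come from placing the points one at a time relative to a few reference points. This is the standard argument behind the upper bound of Theorem~\ref{t:lss}; we include it because we need it with multiplicities.

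\subsection*{Notation}
Logarithms are natural. Constants implied by $O(\cdot)$ are absolute unless a subscript indicates otherwise. Two configurations are \emph{congruent} if one is the image of the other under an isometry, possibly reversing orientation. A configuration is \emph{supported in} $P$ if it vanishes outside $P$.

\section{Preliminaries}

\subsection{Congruent copies}
We shall count weightings of a fixed set, and then pass to congruence classes. This step loses very little.

\begin{lem}\label{l:congruent}
Let $P\subset\R^d$ be a set of $V$ points, and let $w$ be a non-empty configuration. At most $V^{d+1}$ configurations supported in $P$ are congruent to $w$.
\end{lem}

\begin{proof}
Choose at most $d+1$ points of the support of $w$ that form an affine basis of its affine span. An isometry is an affine map, so the image of $w$ is determined by the images of these points. If the image of $w$ is supported in $P$, there are at most $V$ choices for each of them.
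\end{proof}

\subsection{Distances in the hexagonal lattice}
Let $\Lambda$ be the lattice generated by $(1,0)$ and $(1/2,\sqrt3/2)$. Its squared distances are the values of the form $a^2+ab+b^2$. We use two classical facts about this form.

First, the number of positive integers up to $X$ that it represents is
\begin{equation}\label{e:landau}
  (\kappa+o(1))\frac{X}{\sqrt{\log X}},\qquad \kappa=0.6389\ldots.
\end{equation}
This is the analogue of Landau's theorem on sums of two squares; see Moree and te Riele \cite{mtr} for the statement and the constant.

Second, a positive integer $r$ has at most $6\tau(r)$ representations, where $\tau$ is the divisor function, and $\tau(r)=r^{o(1)}$.

\begin{lem}\label{l:lattice}
Let $P_V$ consist of $V$ points of $\Lambda$ nearest to the origin, with ties broken arbitrarily. As $V\to\infty$:
\begin{enumerate}
  \item $P_V$ determines at most $0.705\,V/\sqrt{\log V}$ non-zero distances;
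  \item a circle centred at a point of $P_V$ contains at most $V^{o(1)}$ points of $P_V$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice has covolume $\sqrt3/2$. Therefore $P_V$ lies in a disc of radius $\rho$ with $\rho^2=(\sqrt3/(2\pi)+o(1))V$, and every squared distance in $P_V$ is at most
\[
  X=4\rho^2=\Bigl(\frac{2\sqrt3}{\pi}+o(1)\Bigr)V.
\]
Since $2\sqrt3\,\kappa/\pi<0.7047$, the first claim follows from \eqref{e:landau}. The second follows from the bound on the number of representations.
\end{proof}

\subsection{Bounded differences}
We need McDiarmid's concentration inequality.

\begin{thm}[McDiarmid \cite{mcdiarmid}]\label{t:mcd}
Let $F$ be a real function of $V$ independent random variables. Suppose that changing any one variable changes $F$ by at most $b$. Then, for all $t>0$,
\[
  \Pr\bigl(|F-\E F|\geq t\bigr)\leq 2\exp\Bigl(-\frac{2t^2}{Vb^2}\Bigr).
\]
\end{thm}

\section{Weighted point sets and their distances}\label{s:weighted}

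Our first technical result turns any planar set with few distances into large homometric families. It applies to almost every weighting in a natural range.

\begin{prop}\label{p:lower}
Let $P\subset\R^2$ be a set of $V\geq3$ points that determines $R$ non-zero distances. Suppose that every circle centred at a point of $P$ contains at most $\Delta$ points of $P$, and let $n\geq V$.

Then there is a non-empty family $\Omega$ of configurations of size $n$, supported in $P$ and with multiplicities at most $3n/V$, that has the following property. All but a proportion $2/n$ of the members of $\Omega$ are homometric to at least $K$ pairwise non-congruent members of $\Omega$, where
\begin{equation}\label{e:K}
  \log K=(V-2R)\log\frac nV-R\log\Bigl(50\Delta\sqrt{V\log n}\Bigr)-5\log n.
\end{equation}
\end{prop}

Our second technical result is the upper bound.

\begin{prop}\label{p:upper}
Let $2\leq V\leq n$ and put $Z:=2V^{2d}$. Let $\mathcal F$ be a family of mutually homometric, pairwise non-congruent configurations of size $n$ in $\R^d$, each with at most $V$ distinct points. Then
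\[
  |\mathcal F|\leq (d+1)V^{d^2}\min\left\{\binom{Z+n-1}{n},\ \bigl(Z(n+1)\bigr)^V\right\}.
\]
\end{prop}

Take $V=n$ in Proposition~\ref{p:upper}. Since
\[
  \binom{Z+n-1}{n}\leq\Bigl(\frac{e(Z+n)}{n}\Bigr)^n\leq\bigl(3e\,n^{2d-1}\bigr)^n,
\]
we obtain
\begin{equation}\label{e:upper}
  \log H_d^*(n)\leq(2d-1)n\log n+O_d(n).
\end{equation}
We can now deduce the two planar theorems.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bound is \eqref{e:upper} with $d=2$. For the lower bound, put
\[
  V:=\bigl\lfloor n\,e^{-0.355\sqrt{\log n}}\bigr\rfloor
\]
and apply Proposition~\ref{p:lower} to $P=P_V$. We have $\log V=(1+o(1))\log n$ and $\log(n/V)\geq0.355\sqrt{\log n}$. By Lemma~\ref{l:lattice},
\[
  R\leq(0.705+o(1))\frac{V}{\sqrt{\log n}},\qquad \Delta=n^{o(1)}.
\]
The first term of \eqref{e:K} is therefore at least $(0.355-o(1))V\sqrt{\log n}$. The second satisfies
\[
  R\log\Bigl(50\Delta\sqrt{V\log n}\Bigr)=R\Bigl(\frac12+o(1)\Bigr)\log n\leq(0.3525+o(1))V\sqrt{\log n}.
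\]
The third is negligible. Hence, for large $n$,
\[
  \log H_2^*(n)\geq\log K\geq(0.0025-o(1))V\sqrt{\log n}\geq V\geq n\,e^{-0.36\sqrt{\log n}}.
\]
The multiplicities are at most $3n/V$, which is at most $e^{0.36\sqrt{\log n}}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:support}]
The second bound of Proposition~\ref{p:upper} gives
\[
  \log H_2^*(n,V)\leq V\log n+O(V\log V)=(1+o(1))V\log n.
\]
Conversely, apply Proposition~\ref{p:lower} to $P_V$. Here $R=o(V)$ and $\log(n/V)=(1-o(1))\log n$, so the first term of \eqref{e:K} is $(1-o(1))V\log n$. Since $\Delta\leq V$, the other two terms are
\[
  O\bigl(V(\log V+\log\log n)+\log n\bigr)=o(V\log n).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{p:lower}}

Put $W:=\lfloor 2n/V\rfloor$ and $U:=W+1$. Since $n\geq V$, we have
\[
  \frac{2n}{V}\leq U\leq\frac{3n}{V}.
\]
As $VW\leq2n<V(W+1)$, we can choose integers $W_x\in\{W,W+1\}$, for $x\in P$, whose sum is exactly $2n$. Let $B$ be the set of configurations $w$ supported in $P$ with $0\leq w(x)\leq W_x$ for all $x$, and let
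\[
  \Omega:=\{w\in B\colon |w|=n\}.
\]
We have $|B|\geq U^V\geq(2n/V)^V$, and every multiplicity is at most $U\leq3n/V$.

Choose $w$ uniformly from $B$, so that the weights $w(x)$ are independent and uniform. The distribution of $|w|$ is a convolution of uniform distributions on intervals of integers. It is therefore log-concave, and it is symmetric about $n$. Thus $n$ is a most likely value among $0,1,\ldots,2n$, and
\begin{equation}\label{e:omega}
  |\Omega|\geq\frac{|B|}{2n+1}\geq\frac{(2n/V)^V}{2n+1}.
\end{equation}

Next, fix a non-zero squared distance $r$ of $P$. The weight $w(x)$ enters $D_r(w)$ only through the term
\[
  w(x)\sum_{y\in P\colon\|x-y\|^2=r}w(y).
\]
The sum has at most $\Delta$ terms, so changing $w(x)$ changes $D_r(w)$ by at most $\Delta U^2$. Set
\[
  t:=\Delta U^2\sqrt{3V\log n}.
\]
By Theorem~\ref{t:mcd},
\[
  \Pr\bigl(|D_r(w)-\E D_r|\geq t\bigr)\leq 2n^{-6}.
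\]

Call $w\in B$ \emph{typical} if $|D_r(w)-\E D_r|<t$ for each of the $R$ values of $r$. Since $R\leq n^2/2$, at most $n^{-4}|B|$ members of $B$ are not typical. By \eqref{e:omega}, the proportion of members of $\Omega$ that are not typical is at most
\[
  \frac{2n+1}{n^4}\leq\frac1n.
\]

On typical configurations, each integer $D_r(w)$ takes at most $2t+1\leq3t$ values. All members of $\Omega$ have the same size, so the typical members of $\Omega$ fall into at most $(3t)^R$ homometry classes. Call such a class \emph{small} if it has fewer than
\[
  \frac{|\Omega|}{n(3t)^R}
\]
typical members in $\Omega$. The small classes together contain at most $|\Omega|/n$ typical members of $\Omega$. Thus all but a proportion $2/n$ of the members of $\Omega$ are typical and lie in a class that is not small.

By Lemma~\ref{l:congruent} and \eqref{e:omega}, the members of $\Omega$ in such a class represent at least
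\[
  \frac{|\Omega|}{n(3t)^RV^3}\geq\frac{2^V(n/V)^V}{n(2n+1)V^3(3t)^R}\geq\frac{(n/V)^V}{n^5(3t)^R}
\]
congruence classes. The last step uses $n(2n+1)V^3\leq3n^5$ and $2^V\geq3$. Finally,
\[
  3t\leq27\sqrt3\,\Delta\Bigl(\frac nV\Bigr)^2\sqrt{V\log n}\leq50\Delta\Bigl(\frac nV\Bigr)^2\sqrt{V\log n}.
\]
Taking logarithms gives \eqref{e:K}. \qed

\begin{rem}
Symmetry alone already gives a bound of the form $\exp(n^c)$, without \eqref{e:landau}. Classify the pairs of $P_V$ by the orbit of their difference under the twelve linear symmetries of $\Lambda$. There are $R=(1/3+o(1))V$ classes, and each point lies in at most $\Delta=12$ pairs of each class. The proof above applies without change to these classes in place of distances. For fixed $\varepsilon>0$ and $n\geq V^{3/2+\varepsilon}$, the right-hand side of \eqref{e:K} then exceeds $V$ once $V$ is large. This gives $\exp(n^{2/3-o(1)})$ non-congruent configurations that are homometric simultaneously in every norm invariant under those twelve symmetries.
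\end{rem}

\section{Proof of Proposition~\ref{p:upper}}

We may assume that $\mathcal F$ is non-empty. Let $S$ be the set of distances common to its members, with $0$ included. Each member has at most $V$ distinct points, so
\[
  |S|\leq\binom V2+1\leq V^2.
\]

We sort the members of $\mathcal F$ by the dimension $m$ of the affine span of their support. At most one member has $m=0$.

Suppose that $1\leq m\leq d$, and choose $m$ affinely independent points $a_1,\ldots,a_m$ in the support of $w\in\mathcal F$. Their mutual distances belong to $S$. Hence there are at most $|S|^{\binom m2}\leq V^{d^2}$ possibilities for the congruence class of the ordered tuple $(a_1,\ldots,a_m)$. Fix a representative of each class in $\R^m\subseteq\R^d$. After applying an isometry, we may assume that $w$ is supported in $\R^m$ and that $(a_1,\ldots,a_m)$ is the chosen representative.

The points $a_1,\ldots,a_m$ span an affine hyperplane of $\R^m$. A point of $\R^m$ is determined by its distances to them, up to reflection in that hyperplane. For a point in the support of $w$, all these distances lie in $S$. Therefore $w$ is supported in a set that depends only on $S$ and the representative, and has at most
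\[
  2|S|^m\leq Z
\]
elements.

Such a set supports at most $\binom{Z+n-1}{n}$ configurations of size $n$. Alternatively, a configuration with at most $V$ distinct points is specified by a list of $V$ elements of the set, each with a weight in $\{0,\ldots,n\}$. This gives the bound $(Z(n+1))^V$. Summing over $m$ and over the representatives completes the proof. \qed

\section{Proof of Theorem~\ref{t:space}}

The upper bound is \eqref{e:upper}. For the lower bound, put
\[
  N:=\Bigl\lfloor\sqrt{n/\log n}\Bigr\rfloor,\qquad P:=\{1,\ldots,N\}^d.
\]
Since $d\geq3$, we have $N^d\geq n$ for large $n$, and $P$ has
\[
  \binom{N^d}{n}\geq\Bigl(\frac{N^d}{n}\Bigr)^n
\]
subsets of size $n$.

Every non-zero squared distance in $P$ is an integer between $1$ and $dN^2$. For an $n$-point subset, each $D_r$ is an integer in $[0,n^2)$. Hence these subsets fall into at most
\[
  n^{2dN^2}\leq e^{2dn}
\]
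homometry classes. Apply Lemma~\ref{l:congruent} to the largest class. We obtain
\begin{align*}
  \log H_d(n)&\geq n\log\frac{N^d}{n}-2dn-d(d+1)\log N\\
  &=\Bigl(\frac d2-1\Bigr)n\log n-O_d(n\log\log n),
\end{align*}
as required. \qed

\end{document}
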